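\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\n}{\mathfrak n}

\begin{document}

\title[Finite Bessel periods and base change]
{A bijective proof of the base change formula for finite Bessel periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite field $F$ with quadratic extension $E$, and let $H$ be one of the subgroups $\GL_n(F)$, ${\rm U}(n,E/F)$ of $\GL_n(E)$. Anandavardhanan and Matringe expressed the $H$-average of the Bessel function of a generic $H$-distinguished representation as a ratio of dimensions governed by base change. Their proof classifies two families of unipotent orbits and compares the orders of their stabilizers. We replace that comparison by a single linear change of variables, $\omega+\bar\omega\theta$, where $\theta$ is reflection in the anti-diagonal and $\omega \in E \setminus F$ has trace one. The argument treats both subgroups at once.
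\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $F$ is a field with $q$ elements, $E$ is its quadratic extension, and $\bar x=x^q$ for $x\in E$. Let $J$ be the anti-diagonal permutation matrix. The group $G=\GL_n(E)$ has the two involutions
\[g^\sigma=\bar g, \qquad g^\tau=J\,{}^t\bar g^{-1}J,\]
with fixed groups $\GL_n(F)$ and ${\rm U}(n,E/F)$. Let $\iota$ be one of them and $\kappa$ the other, and write $H$ and $H'$ for the fixed groups of $\iota$ and $\kappa$.

Gow \cite{gow84} showed that the $H$-fixed vectors in an irreducible representation $\pi$ of $G$ form a space of dimension at most one. This space is non-zero, and $\pi$ is called $H$-distinguished, exactly when $\pi\circ\kappa\cong\pi$. Such a $\pi$ is the base change of an irreducible representation $\rho$ of $H'$. This is due to Shintani \cite{shi76} for $\kappa=\sigma$, and to Kawanaka \cite{kaw77} for $\kappa=\tau$. The latter reference requires $q$ to be odd, and, as in \cite{am20}, this is understood whenever base change from the unitary group is invoked.

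Let $N$ be the upper triangular unipotent subgroup of $G$, and let $\psi$ be a non-degenerate character of $N$. If $\pi$ is generic, its Whittaker model $\mathcal W(\pi,\psi)$ contains a unique function $B_{\pi,\psi}$ that transforms by $\psi$ on both sides and equals $1$ at the identity \cite{gg62,gel70}. This is the Bessel function. Our purpose is to give a short proof of the following result of Anandavardhanan and Matringe \cite[Theorem 1.1]{am20}.

\begin{theorem}\label{thm-main}
Suppose that the irreducible generic representation $\pi$ of $G$ is $H$-distinguished, and that it is the base change of the representation $\rho$ of $H'$. For a non-degenerate character $\psi$ of $N$ trivial on $N\cap H$, put
\[\lambda(W)=\frac1{|H|}\sum_{h\in H}W(h),\qquad W\in\mathcal W(\pi,\psi).\]
The Whittaker models for any two such characters are identified by a left translation that preserves $\lambda$, and for every such $\psi$,
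\[\lambda(B_{\pi,\psi})=\frac{\dim\rho}{\dim\pi}\cdot\frac{|\GL_n(E)|}{|\GL_n(F)|\,|{\rm U}(n,E/F)|}.\]
\end{theorem}

Evaluation at the identity gives the consequence for which the formula was designed.

\begin{corollary}[{\cite[Corollary 1.2]{am20}}]
The function $\sum_{h\in H}\pi(h)B_{\pi,\psi}$ is non-zero, and so spans the line of $H$-fixed vectors in $\mathcal W(\pi,\psi)$.
\end{corollary}

We keep from \cite{am20} the idea of comparing $H$ with the set $X=\{g\in G\mid gg^\kappa=1\}$, over which the Bessel function can be summed by Schur's lemma. The difficulty is to show that the sums over $H$ and over $X$ agree. In \cite[Lemmas 3.1--3.3]{am20} this is done by counting. The $N$-orbits on $X$ are described using a decomposition of Flicker \cite{fli92}, and they are matched with double cosets in the Bruhat decomposition of $H$. The orders of the unipotent groups and of the stabilizers are then compared. Yang \cite{yang19} carried the comparison of the two sums over to connected reductive groups, where he obtains the formula up to a sign.

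The proof given here needs none of these orbit descriptions or orders. We observe that each double coset $NmN$ that contributes is an $E$-vector space. In it, $H$ and $X$ are cut out by $\iota=1$ and $\iota=\theta$, where $\iota$ is semilinear and $\theta$ is a linear involution. One explicit linear map takes the first set onto the second and preserves the Bessel function.

\begin{remark}
The tools are classical. Proposition \ref{prop-gg} goes back to Gelfand and Graev \cite{gg62} (see also \cite[Proposition 4.9]{gel70}), and we include its proof. Our coordinates come from the Cayley transform, in its form valid in all characteristics. The linear map is modelled on the familiar bijection $A\mapsto\omega A+\bar\omega\,{}^t\!A$ from real matrices to Hermitian matrices. What we add is the use of this map on the double cosets.
\end{remark}

\section{Preliminaries}\label{prelim}

For any $n\times n$ matrix $g$, let $g^\theta=J\,{}^tg\,J$ be its reflection in the anti-diagonal. The involution $\theta$ is $E$-linear, reverses products, and commutes with $\sigma$ and $\tau$. Since $g^\kappa=(g^{\iota\theta})^{-1}$, we have
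\begin{equation}\label{HX}
H=\{g\in G\mid g^\iota=g\},\qquad X=\{g\in G\mid g^\iota=g^\theta\}.
\end{equation}
The map $g\mapsto g^{-1}g^\kappa$ induces a bijection $H'\backslash G\to X$. For $\kappa=\sigma$ this is Hilbert's Theorem 90 for $\GL_n$. For $\kappa=\tau$ it is the fact that all non-degenerate Hermitian forms on $E^n$ are equivalent.

Suppose that $\pi\circ\kappa\cong\pi$, and let $T$ satisfy $T\pi(g)=\pi(g^\kappa)T$ and $T^2=1$. That $\pi$ is the base change of $\rho$ means that
\[\Tr(\pi(g)T)=\pm\chi_\rho(gg^\kappa)\qquad(g\in G)\]
with a constant sign, where the character $\chi_\rho$ is evaluated at an element of $H'$ conjugate to $gg^\kappa$ \cite[Theorem 1]{shi76}, \cite[Theorem 4.1]{kaw77}.\footnote{In \cite{am20} the identity is written without a sign, for a suitable multiple of $T$. The two formulations agree. Both $\Tr(\pi(g)T)$ and $\chi_\rho(gg^\kappa)$ have mean square one on $G$, the second because the norm correspondence preserves the relative sizes of classes. So the multiplier has modulus one, and taking $g=1$ shows that it is real.} We use only the case $g=1$:
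\begin{equation}\label{bc}
\Tr T=\pm\dim\rho.
\end{equation}

Let $N^-$ be the lower triangular unipotent subgroup. Both $\iota$ and $\theta$ preserve $N$, $N^-$, and the set of monomial matrices. By the Bruhat decomposition of $G$, each double coset of $N$ contains exactly one monomial matrix $m$, and each element of $NmN$ is uniquely a product $u_1u_2\,m\,u_3$ with $u_i\in N_i$, where
\begin{equation}\label{Ni}
N_1=N\cap mN^-m^{-1},\qquad N_2=N\cap mNm^{-1},\qquad N_3=N\cap m^{-1}N^-m.
\end{equation}
(This is the usual normal form $NmN=NmN_3$, combined with $N=N_1N_2$.) We have $N=1+\n$ and $N_i=1+\n_i$, where $\n$ is the algebra of strictly upper triangular matrices and each $\n_i$ is a subalgebra spanned by matrix units.

Choose a non-trivial character $\psi_E$ of $E$ that kills all $x+\bar x$ if $\iota=\sigma$, and all $x-\bar x$ if $\iota=\tau$. The character $\psi_0(u)=\psi_E(u_{12}+\dots+u_{n-1,n})$ of $N$ satisfies
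\[\psi_0\circ\theta=\psi_0,\qquad\psi_0\circ\iota=\psi_0^{-1},\qquad\psi_0\circ\kappa=\psi_0.\]
Every non-degenerate character is of the form $u\mapsto\psi_0(tut^{-1})$, for a diagonal matrix $t$ that is unique up to a scalar. We call a function $f$ on $G$ \emph{bi-equivariant} if $f(ugu')=\psi_0(uu')f(g)$ for all $g \in G$ and $u,u'\in N$.

\begin{proposition}[Gelfand--Graev]\label{prop-gg}
If $f$ is bi-equivariant and $m$ is a monomial matrix with $f(m)\neq0$, then $m^\theta=m$.
\end{proposition}

\begin{proof}
Write $me_j=t_je_{w(j)}$, and suppose that $w(j)<w(j+1)$. For $u=1+xE_{j,j+1}$ with $x \in E$, the matrix $mum^{-1}=1+xt_jt_{j+1}^{-1}E_{w(j),w(j+1)}$ lies in $N$. Computing $f(mu)$ in two ways gives $\psi_0(u)=\psi_0(mum^{-1})$ for all $x$. Hence $w(j+1)=w(j)+1$ and $t_j=t_{j+1}$.

Now cut $\{1,\dots,n\}$ into intervals at the descents of $w$. On each interval $w$ is a translation and $t_j$ is constant. The images are disjoint intervals, so each lies below the preceding one. Thus $m$ is block anti-diagonal with scalar blocks, and $\theta$ fixes every such matrix.
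\end{proof}

Finally, fix $\omega\in E\setminus F$ with $\omega+\bar\omega=1$. This is possible because there are $q$ elements of trace one, and at most one of them lies in $F$. For $a\in\n$, define
\[
\begin{array}{lll}
c(a)=1+a, & a^*=\bar a, & \text{if }\iota=\sigma,\\[3pt]
c(a)=(1+\omega a)(1-\bar\omega a)^{-1},\quad & a^*=-\bar a^\theta,\quad & \text{if }\iota=\tau.
\end{array}
\]
In both cases $a\mapsto a^*$ is a semilinear involution of $\n$, and
\begin{equation}\label{cayley}
c(a)^\iota=c(a^*).
\end{equation}
Indeed, for $\iota=\tau$ and $b=\bar a^\theta$, both sides equal $(1-\omega b)(1+\bar\omega b)^{-1}$.

Also $c(a)$ is a power series in $a$ that begins with $1+a$. Hence $c$ commutes with $\theta$ and with conjugation. By inverting the series, we see that $c$ maps $\n$ onto $N$, and $\n_i$ onto $N_i$, bijectively. Since $c(a)$ and $a$ have the same superdiagonal, $\psi\circ c$ is an additive character of $\n$ for every non-degenerate $\psi$.

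\section{Proof of Theorem \ref{thm-main}}\label{pf}

We begin by putting linear coordinates on a double coset.

\begin{lemma}\label{lemma1}
Let $m$ be a monomial matrix with $m^\iota=m^\theta=m$. There is an $E$-vector space $V$ and a bijection $\Phi:V\to NmN$ under which $\iota$ becomes semilinear and $\theta$ becomes linear. Moreover, there is an additive character $\Psi$ of $V$ such that $f\circ\Phi=f(m)\Psi$ for every bi-equivariant $f$.
\end{lemma}

\begin{proof}
Take $V=\n_1\oplus\n_2\oplus\n_3$, and for $a=(a_1,a_2,a_3)\in V$ put
\[\Phi(a)=c(a_1)\,c(a_2)\,m\,c(a_3),\qquad\Psi(a)=\psi_0\bigl(c(a_1)c(a_2)c(a_3)\bigr).\]
By \S\ref{prelim}, $\Phi$ is a bijection onto $NmN$ and $\Psi$ is additive. Clearly $f\circ\Phi=f(m)\Psi$. By (\ref{Ni}), $\iota$ preserves each $N_i$, while $\theta$ exchanges $N_1$ with $N_3$ and takes $N_2$ to $m^{-1}N_2m$. Therefore
\[\Phi(a)^\iota=\Phi(a_1^*,\,a_2^*,\,a_3^*),\qquad
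\Phi(a)^\theta=\Phi(a_3^\theta,\,ma_2^\theta m^{-1},\,a_1^\theta).\qedhere\]
\end{proof}

The change of variables is carried out in the next lemma.

\begin{lemma}\label{lemma2}
For every bi-equivariant function $f$,
\[\sum_{h\in H}f(h)=\sum_{x\in X}f(x).\]
\end{lemma}

\begin{proof}
It suffices to compare the contributions of one double coset $NmN$, with $m$ monomial and $f(m)\neq0$. By Proposition \ref{prop-gg}, $m^\theta=m$. So $\theta$ preserves $NmN$, and since $\psi_0\circ\theta=\psi_0$, it preserves $f$ there. If $m^\iota\neq m$, then $\iota$ takes $NmN$ to a different double coset, and by (\ref{HX}) both contributions are empty.

Assume then that $m^\iota=m$, and transport the commuting involutions $\iota$ and $\theta$ to the space $V$ of Lemma \ref{lemma1}. We have $\Psi\circ\theta=\Psi$. Consider the linear map
\[R=\omega+\bar\omega\,\theta:V\longrightarrow V.\]
It is invertible, because $(\omega-\bar\omega\theta)R=\omega^2-\bar\omega^2=\omega-\bar\omega\neq0$. Semilinearity of $\iota$ gives
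\[\iota R=(\bar\omega+\omega\theta)\,\iota=\theta R\,\iota,\]
so $\iota(Ra)=\theta(Ra)$ if and only if $\iota a=a$. By (\ref{HX}), $R$ therefore maps $\Phi^{-1}(H)$ bijectively onto $\Phi^{-1}(X)$. Finally,
\[\Psi(Ra)=\Psi(\omega a)\,\Psi(\theta(\bar\omega a))=\Psi(\omega a)\,\Psi(\bar\omega a)=\Psi(a).\]
Thus the two contributions agree term by term.
\end{proof}

A character trivial on $N\cap H$ need not be $\kappa$-invariant. To cover all the characters in the theorem, we reduce to $\psi_0$.

\begin{lemma}\label{lemma3}
If the non-degenerate character $\psi$ is trivial on $N\cap H$, then there is a diagonal $t\in H$ with $\psi(u)=\psi_0(tut^{-1})$ for all $u \in N$.
\end{lemma}

\begin{proof}
By (\ref{cayley}), $c(a+a^*)\in N\cap H$ for all $a\in\n$. As $\psi\circ c$ is additive, this gives $\psi\circ\iota=\psi^{-1}$. Write $\psi(u)=\psi_0(tut^{-1})$ with $t$ diagonal. Since $\psi_0\circ\iota=\psi_0^{-1}$ too, the same formula holds with $t^\iota$ in place of $t$. Hence $t^\iota=zt$ for a scalar matrix $z$, and $zz^\iota=1$. Then $z=y/y^\iota$ for a scalar matrix $y$, by Hilbert's Theorem 90 if $\iota=\sigma$, and by surjectivity of the norm $E^\times\to F^\times$ if $\iota=\tau$. Replace $t$ by $yt$.
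\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $t\in H$ be as in Lemma \ref{lemma3}. Left translation $W\mapsto W(t\,\cdot)$ identifies $\mathcal W(\pi,\psi_0)$ with $\mathcal W(\pi,\psi)$ and preserves $\lambda$. Also $B_{\pi,\psi}(g)=B_{\pi,\psi_0}(tgt^{-1})$, so the two Bessel functions have the same sum over $H$. We may therefore assume that $\psi=\psi_0$, and we write $B=B_{\pi,\psi_0}$.

Give $\pi$ an invariant inner product, and let $v$ be a unit vector in the unique line on which $N$ acts by $\psi_0$. Then $B(g)=\langle\pi(g)v,v\rangle$. An operator $T \neq 0$ with $T\pi(g)=\pi(g^\kappa)T$ preserves this line, because $\psi_0\circ\kappa=\psi_0$. Scale $T$ so that $Tv=v$. Then $T^2=1$ by Schur's lemma, and $\pi(g^\kappa)v=T\pi(g)v$. Applying Schur's lemma again,
\[\frac1{|X|}\sum_{x\in X}B(x)=\frac1{|G|}\sum_{g\in G}B(g^{-1}g^\kappa)
=\Bigl\langle\frac1{|G|}\sum_{g\in G}\pi(g)^{-1}T\pi(g)\,v,\;v\Bigr\rangle=\frac{\Tr T}{\dim\pi}.\]
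Since $|X|=|G|/|H'|$, Lemma \ref{lemma2} now gives
\begin{equation}\label{final}
\lambda(B)=\frac{\Tr T}{\dim\pi}\cdot\frac{|G|}{|H|\,|H'|}.
\end{equation}
On the other hand, $\lambda(B)=\langle Pv,v\rangle\geq0$, where $P$ is the orthogonal projection onto the $H$-fixed vectors. So $\Tr T\geq0$, and (\ref{bc}) forces $\Tr T=\dim\rho$.
\end{proof}

\begin{remark}
The derivation of (\ref{final}) uses only that $\pi$ is generic and $\kappa$-invariant, and it is valid for every $q$. The last step shows that the normalization $Tv=v$ is the one for which the base change identity holds with the plus sign.
\end{remark}

\begin{remark}
For $n=2$, put $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and let $m\in H$ be anti-diagonal. For either choice of $H$, the bijection of Lemma \ref{lemma2} is
\[u(x)\,m\,u(y)\longmapsto u(\omega x+\bar\omega y)\,m\,u(\bar\omega x+\omega y).\]
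It leaves $x+y$ unchanged, and with it the value of the Bessel function.
\end{remark}

\end{document}
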